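# Four shadow observables determine the mass, spin, charge and inclination of a Kerr–Newman black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

Afrin & Ghosh (2023) estimated two black hole parameters at a time from the angular shadow diameter $d_{sh}$ and the axis ratio $\mathcal D_A$. They assumed a known mass-to-distance ratio and inferred uniqueness from contour plots. We prove that these two observables, together with the Hioki–Maeda radius and distortion, determine the mass-to-distance ratio, spin, charge and inclination of every rotating subextremal Kerr–Newman black hole seen off its axis. The result is global and requires neither the position of the black hole in the image nor its position angle. If the mass-to-distance ratio is known, three observables suffice. Both counts are minimal. We also find the exact degeneracy of $d_{sh}$ and $\mathcal D_A$ at known mass: the black holes sharing them form a single arc, along which charge and inclination increase while spin decreases. The charges previously inferred for M87\* and Sgr A\* are therefore upper limits. Finally, we obtain the sharp exponent with which measurement errors propagate to the parameters.

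## 1 Introduction

The Event Horizon Telescope (EHT) has resolved the supermassive black holes M87\* and Sgr A\* on horizon scales (EHT Collaboration 2019, 2022). The boundary of a black hole shadow depends only on the spacetime and the observer (Bardeen 1973; de Vries 2000). This makes it a natural tool for measuring black hole parameters, provided that different black holes give different measurements.

In practice the boundary is reduced to a few numbers. Hioki & Maeda (2009) used a radius $R_s$ and a distortion $\delta_s$ to find the spin and inclination of a Kerr black hole numerically. Tsupko (2017) gave analytic approximations, Wei et al. (2019) used curvature radii, and Kumar & Ghosh (2020) used the area and oblateness. Afrin & Ghosh (2023, hereafter AG) intersected contours of $d_{sh}$ and $\mathcal D_A$. They obtained the spin and inclination at zero charge, and the spin and charge at an inclination of $90^\circ$. They noted that their technique yields only two parameters and needs an independent mass-to-distance ratio.

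The existing uniqueness theorems use infinitely many boundary points. Mars, Paganini & Oancea (2018) excluded continuous degeneracies of off-axis Kerr–Newman shadows and left discrete ones open. Hioki & Miyamoto (2024) gave a uniqueness argument for the whole Kerr–Newman contour in units of the mass. As Hioki (2026) points out, that argument compares contours at equal photon orbit radius. Following the numerical study of Hioki, Miyamoto & Harada (2026), Hioki (2026) proved that any boundary segment determines the spin and inclination of a Kerr black hole of known angular scale. We know of no proof that the standard observables determine the parameters globally, even for Kerr.

We give such a proof for the Kerr–Newman family, with the angular scale among the unknowns. The main step is to describe the boundary through the points where its normals meet the symmetry axis. This description involves a single cubic polynomial, so that two shadows can be compared by counting zeros, as in the theory of Chebyshev systems (Karlin & Studden 1966).

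Section 2 derives this description. Section 3 proves uniqueness for four, three and two observables, reinterprets the estimates of AG, and treats measurement errors. Section 4 summarizes the results and their limits.

## 2 Kerr–Newman shadow: analytic description

We use geometrized units and divide all lengths by the distance to the source, so that $M$ is the angular gravitational radius. The spin is $a$, the charge $g$ and the inclination $\theta_0$. The shadow is insensitive to the sign of $g$ and to $\theta_0\to\pi-\theta_0$, and it is a circle if $a\sin\theta_0=0$. We therefore work on

$$\mathcal P=\{M>0,\ a>0,\ g\ge0,\ a^2+g^2<M^2,\ 0<\theta_0\le\pi/2\}$$

and write

$$s=a\sin\theta_0,\qquad c=a^2\cos^2\theta_0,\qquad q=g^2,\qquad k=M^2-s^2-c-q>0 .$$

Let $\Delta=(r-M)^2-k$ and $\Sigma=r^2+c$. A photon with impact parameters $(\xi,\eta)$ has radial potential (Carter 1968)

$$\mathcal R=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(\xi-a)^2].$$

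A distant observer sees it at $X=-\xi\csc\theta_0$, $Y^2=\eta+a^2\cos^2\theta_0-\xi^2\cot^2\theta_0$ (Bardeen 1973). With $x=X+s$ and $\rho^2=x^2+Y^2$, the potential becomes $\mathcal R=(\Sigma+sx)^2-\Delta\rho^2$.

The shadow boundary consists of the points at which $\mathcal R=\mathcal R'=0$ for some $r>M+\sqrt k$. The point $\rho=0$ is not among them, since $\mathcal R=\Sigma^2$ there. Put

$$\nu=\frac{M}{r-M},\qquad \mu=1+\nu=\frac r{r-M}.$$

The two conditions give $\Sigma+sx=2\mu\Delta$ and $\rho^2=4\mu^2\Delta$, that is,

$$sx=\frac{M^2}{\nu^2}-M^2-2k\mu-c,\qquad \rho^2=4\mu^2\Big(\frac{M^2}{\nu^2}-k\Big).\tag{1}$$

As $\nu$ runs over $(0,\infty)$, $x$ decreases from $+\infty$ to $-\infty$ with nonzero derivative. Hence $F(x)=\rho^2-x^2$ is an analytic function on the real line.

**Lemma 1.** *We have $F''<-2$, and $F'$ is strictly convex. The function $F$ has exactly two zeros $x_-<0<x_+$, both simple, and the shadow boundary is the curve $Y^2=F(x)$.*

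*Proof.* Equation (1) gives $s\,dx/d\nu=-2(k+M^2/\nu^3)$ and $d\rho^2/d\nu=-8\mu(k+M^2/\nu^3)$. Therefore

$$T(x):=x+\tfrac12F'(x)=2s\mu .\tag{2}$$

Since $x$ is a decreasing, strictly convex function of $\nu$, the function $T(x)$ is decreasing and strictly convex, with $T'<0$. This proves the first statement.

At the horizon value $\nu=M/\sqrt k$ we have $sx=-\Sigma<0$. So $x=0$ corresponds to an orbit outside the horizon, and $F(0)>0$. For $\nu\ge M/\sqrt k$ we have $F<0$, so these values contribute no real points. Concavity gives the rest. ∎

The normal to the boundary at abscissa $x$ meets the symmetry axis at $T(x)$. Its length up to that point is $N$, where $N^2=F+(x-T)^2$. The position of the black hole in the image is unknown, so we allow a translation by $e$ along the axis. Then $T=T_0+2s\nu$, with $T_0=2s+e$.

**Lemma 2.** *Put $t=T-T_0>0$, $\omega=k/s^2$ and $\kappa=4sM^2$. Then, for a constant $\gamma$,*

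$$x(T)=\gamma-\omega t+\frac{\kappa}{t^2},\tag{3}$$

$$N^2=\frac{C(t)}t,\qquad C(t)=\frac{t+2s}{s^2}\Big[M^2(t+2s)^2-q\,t(t+2s)-c\,t^2\Big],\tag{4}$$

$$F(x)=\min_{T>T_0}\big[N^2(T)-(x-T)^2\big].\tag{5}$$

*The cubic satisfies $C(0)=2\kappa$ and factorizes as $(1+\omega)(t+t_1)(t+t_2)(t+t_3)$, with $0<t_1\le t_2\le t_3$. The parameters are*

$$\begin{aligned}s&=\tfrac12t_2,& c&=\tfrac14(1+\omega)(t_2-t_1)(t_3-t_2),\\ M^2&=\tfrac14(1+\omega)t_1t_3,& q&=\tfrac14(1+\omega)\big[2t_1t_3-t_2(t_1+t_3)\big].\end{aligned}\tag{6}$$

*In particular, $F$ determines the black hole, whatever the translation.*

*Proof.* Equation (3) is (1) with $\nu=t/2s$. Taking $e=0$ and using (1) and (2), we find

$$N^2=\rho^2-2xT+T^2=4\mu\Big(\frac{M^2\mu^2}{\nu}-q\mu-c\nu\Big),\tag{7}$$

which is (4). By (2), $dN^2/dT=-2[x(T)-T]$. The bracket in (5) therefore has derivative $2[x-x(T)]$. It changes from negative to positive at $T=T(x)$, where the bracket equals $F(x)$.

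The quadratic in (4) has leading coefficient $s^2(1+\omega)>0$. It is positive at $t=0$ and equals $-4cs^2\le0$ at $t=-2s$. Its roots are thus real and negative, with $-2s$ between them, and so $t_2=2s$. Its values at $0$ and $-2s$ and its leading coefficient give the rest of (6).

Finally, $F$ determines the rational function $N^2(T)$, hence its pole $T_0$, and hence $C$. ∎

Conversely, any $\omega>0$ and $0<t_1\le t_2\le t_3$ for which (6) gives $q\ge0$ define a point of $\mathcal P$ with that cubic.

**Lemma 3.** *Place two shadows from $\mathcal P$ on a common symmetry axis, with the same orientation and arbitrary translations. Then either $F\equiv\tilde F$, or $F-\tilde F$ has at most four real zeros, counted with multiplicity.*

*Proof.* We have $(F-\tilde F)'=2(T-\tilde T)$. Passing to inverse functions preserves the order of contact of two graphs. So the zeros of $T-\tilde T$ correspond, with multiplicity, to the zeros of $x(T)-\tilde x(T)$ on $T>\max(T_0,\tilde T_0)$. By (3),

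$$(x-\tilde x)''=\frac{6\kappa}{(T-T_0)^4}-\frac{6\tilde\kappa}{(T-\tilde T_0)^4}.$$

This is a positive function times the affine function $\kappa^{1/4}(T-\tilde T_0)-\tilde\kappa^{1/4}(T-T_0)$. If it is not identically zero, it has at most one zero. By Rolle's theorem, $x-\tilde x$ then has at most three zeros, and $F-\tilde F$ at most four.

If it is identically zero, $x-\tilde x$ is affine. Then $F-\tilde F$ is constant or has at most two zeros. ∎

## 3 Parameter estimation via shadow observables

Let $(x_*,b)$ be the top point of the shadow, and put $L_+=x_+-x_*$ and $L_-=x_*-x_-$. For $h>0$, Lemma 1 gives

$$F(x_*-h)<F(x_*+h)<b^2-h^2,\qquad\text{so that}\qquad L_-<L_+<b .\tag{8}$$

The shadow thus lies in the disc of radius $b$ centred on $(x_*,0)$, and touches its rim only at the top and bottom points. The chord joining these points is the unique longest chord. Its perpendicular bisector is the symmetry axis, and $L_-<L_+$ fixes the orientation. Hence $b$ and $L_\pm$ can be read off an image with unknown origin and position angle.

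The area is $A=2\int\sqrt F\,dx$, and the diameters are $\Delta X=L_++L_-$ and $\Delta Y=2b$. The observables of AG and of Hioki & Maeda (2009) are

$$d_{sh}=2\sqrt{A/\pi},\qquad \mathcal D_A=\frac{\Delta Y}{\Delta X},\qquad R_s=\frac{L_+^2+b^2}{2L_+},\qquad \delta_s=2-\frac{\Delta X}{R_s}.\tag{9}$$

The triple $(\mathcal D_A,R_s,\delta_s)$ is smoothly equivalent to $(b,L_+,L_-)$, because

$$\Delta X=(2-\delta_s)R_s,\qquad b=\tfrac12\mathcal D_A\Delta X,\qquad L_+=R_s-\sqrt{R_s^2-b^2},$$

where (8) selects the root.

### 3.1 Estimation of all four parameters

**Theorem 1.** *The map $(M,a,g,\theta_0)\mapsto(d_{sh},\mathcal D_A,R_s,\delta_s)$ is injective on $\mathcal P$.*

*Proof.* Suppose that two black holes give the same observables. Translate their shadows so that the top points coincide. Then $F-\tilde F$ vanishes at $x_-$ and $x_+$, and to at least second order at $x_*$.

If $F\not\equiv\tilde F$, Lemma 3 shows that there are no other zeros and that the zero at $x_*$ is exactly double. So $F-\tilde F$ has one strict sign on $(x_-,x_+)\setminus\{x_*\}$. The areas then differ, which is a contradiction. Hence $F\equiv\tilde F$, and Lemma 2 identifies the black holes. ∎

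No three continuous observables have this property. By invariance of domain, an open subset of $\mathbb R^4$ admits no continuous injection into $\mathbb R^3$.

### 3.2 Estimation of charge at known mass

For Sgr A\*, stellar orbits supply $M$. The area is then not needed.

**Theorem 2.** *At fixed $M$, the map $(a,g,\theta_0)\mapsto(\mathcal D_A,R_s,\delta_s)$ is injective.*

*Proof.* Take two distinct black holes with the same $b$ and $L_\pm$. We show that their masses differ. Align the top points, label the holes so that $T_0\ge\tilde T_0$, and consider $G=N^2-\tilde N^2$ on $T>T_0$.

*Zeros of $G$.* At $T=x_*$, both $N^2$ and $\tilde N^2$ equal $b^2$ and have zero derivative. So $G$ has a double zero there.

By (5), $G(T(x_+))\le0$. Likewise $G(\tilde T(x_+))\ge0$ if $\tilde T(x_+)>T_0$. If instead $\tilde T(x_+)\le T_0$, then $\tilde T_0<T_0$ and $G\to+\infty$ as $T\downarrow T_0$. In both cases $G$ has a zero in $(T_0,x_*)$. The same comparison at $x_-$ gives a zero in $(x_*,\infty)$.

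*Comparison of $\kappa$.* Define the quartics

$$P=(T-\tilde T_0)\,C(T-T_0),\qquad \tilde P=(T-T_0)\,\tilde C(T-\tilde T_0).$$

Their difference is $Q=P-\tilde P=(T-T_0)(T-\tilde T_0)G$. It is not identically zero, by Lemma 2, and we have found four roots larger than $T_0$. Hence $|Q|$ is positive and strictly decreasing on $(-\infty,T_0]$. Since

$$Q(T_0)=2\kappa(T_0-\tilde T_0),\qquad Q(\tilde T_0)=2\tilde\kappa(T_0-\tilde T_0),$$

it follows that $T_0>\tilde T_0$, that $Q>0$ on $(-\infty,T_0]$, and that $\kappa<\tilde\kappa$.

*Comparison of $s$.* Let $z_j=T_0-t_j$ and $\tilde z_j=\tilde T_0-\tilde t_j$. On $[\tilde z_2,\tilde z_1]$ we have $\tilde P\ge0$. There $P=\tilde P+Q>0$, and so $C(T-T_0)<0$. This interval therefore lies in $(z_2,z_1)$ or in $(-\infty,z_3)$.

In the second case, all roots of $P$ lie in $(\tilde z_1,T_0)$. For $T>T_0$ we would then have

$$(T-T_0)(T-\tilde z_1)\frac{d}{dT}\ln\frac{\tilde P}{P}=(T_0-\tilde z_1)-\sum_z|z-\tilde z_1|\,\frac{T-T_0}{T-z},$$

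where $z$ runs over the seven roots of $P$ and $\tilde P$ other than $T_0$. The right side is strictly decreasing, so it vanishes at most once. But $\tilde P/P=1$ at three distinct points of $(T_0,\infty)$, which contradicts Rolle's theorem.

Hence $z_2<\tilde z_2$, and $2s=T_0-z_2>\tilde T_0-\tilde z_2=2\tilde s$. We conclude that $M^2=\kappa/4s<\tilde\kappa/4\tilde s=\tilde M^2$. ∎

### 3.3 Estimation from the two EHT observables

We now find what $d_{sh}$ and $\mathcal D_A$ alone determine at known mass. Set $M=1$ and $e=0$, and use $(\sigma,c,q)$ as coordinates, with $\sigma=s^2$. For $j\in\{\sigma,c,q\}$ define

$$\alpha_j=-\partial_jA,\qquad \beta_j=\partial_j\ln\mathcal D_A .$$

**Lemma 4.** *Throughout $\mathcal P$,*

$$\alpha_q>\alpha_c>\alpha_\sigma>0,\qquad \beta_\sigma>\beta_c,\qquad \beta_q>\beta_c>\frac{\alpha_c}{\alpha_q}\beta_q .\tag{10}$$

*Consequently all $\beta_j$ are positive, and the ratios $\lambda_j=\beta_j/\alpha_j$ satisfy $\lambda_\sigma>\lambda_c>\lambda_q$.*

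*Proof.* Put

$$u=\frac1r=\frac\nu\mu,\qquad v=\sqrt{r-q-c/r},\qquad n=x-T=-\tfrac12F',\qquad p=r^2-3r+c+2q+\frac cr .$$

Equations (1), (2) and (7) give

$$N=2\mu v,\qquad sn=\Sigma-2\mu v^2=\mu p,\qquad \rho^2-xT=2\mu\Sigma .\tag{11}$$

As $x$ grows, $r$ and $n$ increase with positive derivative, while $\mu$ and $u$ decrease. Subscripts $\pm$ and $*$ denote values at $x_\pm$ and $x_*$. We have $n_*=0$ and $n_\pm=\pm N_\pm$, so (11) yields

$$p_*=0,\qquad b=\frac{\Sigma_*}{v_*},\qquad p_\pm=\pm2sv_\pm,\qquad x_\pm=\pm\frac{\Sigma_\pm}{v_\pm}.\tag{12}$$

For Kerr, $p_*=0$ is the top-point equation of Wei et al. (2019).

Write (5) as a minimum over $\nu$ and use (7). The derivatives at fixed $x$ are then

$$\partial_qF=-4\mu^2,\qquad \partial_cF=-4\mu^2u,\qquad \partial_sF=4\mu n .\tag{13}$$

Let $dm=dx/\sqrt F$ on $(x_-,x_+)$, and note that $\int n\,dm=0$. For any variation of the parameters,

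$$\delta A=\int\delta F\,dm,\qquad \delta x_\pm=\frac{\delta F(x_\pm)}{2n_\pm},\qquad \delta b=\frac{\delta F(x_*)}{2b}.\tag{14}$$

Since $0<u<1$, we get $\alpha_q>\alpha_c>0$. Also $\partial_sA=4\int(\mu-\mu_*)n\,dm<0$, so $\alpha_\sigma>0$. Four inequalities remain.

*(a) $\alpha_c>\alpha_\sigma$.* The operator $\partial=\partial_s-2s\partial_c=2s(\partial_\sigma-\partial_c)$ raises the inclination at fixed $a$ and $g$. By (13), $\partial F=4\mu(x-2s)=4\nu x+4n$, so $\partial A=4\int\nu x\,dm$.

Change variable to $\zeta=x/\rho\in[-1,1]$. By (2) and (11), $d\zeta/dx=2\mu\Sigma/\rho^3>0$. Therefore

$$\partial A=16\int_{-1}^1\frac{(1-k\nu^2)^{3/2}}{1+cu^2}\,\frac{\zeta\,d\zeta}{\sqrt{1-\zeta^2}} .$$

The first factor strictly increases with $\zeta$ and the second is odd, so $\partial A>0$.

*(b) $\beta_\sigma>\beta_c$.* Equations (13) and (14) give $\partial b>0$. Using (11) and $n_\pm^2=4\mu_\pm^2v_\pm^2$, they also give

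$$\partial x_\pm=\Big(2\mu+\frac{4s\mu\nu}{n}\Big)_\pm=2+\frac{1+cu_\pm^2}{1-qu_\pm-cu_\pm^2}.$$

The last expression is nondecreasing in $u$ on $(0,1)$, and $u_+<u_-$. Hence $\partial\Delta X\le0$ and $\partial\mathcal D_A>0$.

*(c) $\beta_q>\beta_c$.* Take $\delta=\partial_c-\partial_q$, for which $\delta F=4\mu$. By (12) and (14),

$$\delta\ln b=\frac1{\Sigma_*},\qquad \delta\Delta X=\frac1{v_+}+\frac1{v_-}.$$

Because $n$ has a simple zero at $r_*$ and is increasing, $p'(r_*)>0$. Also $p'(r)<2r$. Hence $\ell=2r_*/p'(r_*)>1$. The function $B(r)=\Sigma-\ell p$ has $B'(r_*)=0$ and $B''=2-2\ell(1+c/r^3)<0$, so $B_\pm<B_*=\Sigma_*$. By (12),

$$\Delta X=\frac{B_+}{v_+}+\frac{B_-}{v_-}<\Sigma_*\,\delta\Delta X .$$

Thus $\delta\ln\Delta X>\delta\ln b$, which is the claim.

*(d) $\beta_c>\bar u\beta_q$, where $\bar u=\alpha_c/\alpha_q$.* The number $\bar u$ is the mean of $u$ with weight $\mu^2dm$. With the same weight, the function

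$$\chi(u)=\frac{sn}{\mu^2}=u^{-2}-4u^{-1}+3+c+2q-2qu-cu^2$$

has mean zero. Its second derivative $2u^{-4}(3-4u-cu^4)$ changes sign once on $(0,1)$. So $\chi'$ rises from $-\infty$ and then falls to $\chi'(1)=2(1-q-c)>0$. It follows that $\chi$ minus any affine function of negative slope first strictly decreases and then strictly increases.

We apply this twice. The tangent to $\chi$ at its zero $u_*$ has negative slope, so it lies strictly below $\chi$ elsewhere. Averaging gives $\bar u>u_*$.

Next put $\varphi=\mu/v$, so that $\chi_\pm=\pm2s/\varphi_\pm$. The chord of $\chi$ over $[u_+,u_-]$ has negative slope, so it lies strictly above $\chi$ inside that interval. It vanishes at

$$\hat u=\frac{\varphi_+u_++\varphi_-u_-}{\varphi_++\varphi_-},$$

and averaging gives $\bar u<\hat u$. For $\delta=\partial_c-\bar u\,\partial_q$ we therefore have

$$\delta b=\varphi_*(\bar u-u_*)>0,\qquad \delta\Delta X=(\varphi_++\varphi_-)(\bar u-\hat u)<0,$$

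which proves (d).

Finally, (c) and (d) give $(1-\bar u)\beta_q>0$. So $\beta_q>0$, and the remaining statements follow from (10). ∎

**Theorem 3.** *Fix $M$. If the set of black holes in $\mathcal P$ with given $d_{sh}$ and $\mathcal D_A$ is not empty, it is a single arc parametrized by $g$, possibly reduced to a point. As $g$ increases, $\theta_0$ strictly increases, while $a$ and $a^2+g^2$ strictly decrease. The arc ends at exactly one black hole with $\theta_0=\pi/2$.*

*In particular, the two observables and any one of $a$, $g$, $\theta_0$ determine the other two parameters.*

*Proof.* The observables extend smoothly across $c=0$ and $q=0$. By Lemma 4, their common level curves solve

$$\frac{d\sigma}{dq}=\frac{\alpha_q}{\alpha_\sigma}\,\frac{\lambda_c-\lambda_q}{\lambda_\sigma-\lambda_c}>0,\qquad \frac{dc}{dq}=-\frac{\alpha_q}{\alpha_c}\,\frac{\lambda_\sigma-\lambda_q}{\lambda_\sigma-\lambda_c}<0 .\tag{15}$$

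Since $\mathcal D_A$ is constant and $k=1-\sigma-c-q$,

$$\beta_c\frac{dk}{dq}=(\beta_\sigma-\beta_c)\frac{d\sigma}{dq}+(\beta_q-\beta_c)>0 .$$

With $\tan^2\theta_0=\sigma/c$, these signs give the stated monotonicity.

As $q$ increases, so do $\sigma$ and $k$. A solution of (15) therefore stays in a compact subset of $\mathcal P$ as long as $c\ge0$. Since $q<1$, it must reach $c=0$.

It remains to show that two different points $(\sigma_1,q_1)$ and $(\sigma_2,q_2)$ of the face $c=0$ cannot share both observables. Suppose that their areas agree. Since $\alpha_q>0$, we have $\sigma_1\ne\sigma_2$, say $\sigma_1>\sigma_2$. Follow the level curve of $A$ in this face from the first point, lowering $\sigma$. Along it $dq/d\sigma=-\alpha_\sigma/\alpha_q\in(-1,0)$, so $q$ and $k$ both grow and the curve stays in $\mathcal P$. It reaches $\sigma=\sigma_2$, where $q=q_2$ because $\alpha_q>0$. But $d\ln\mathcal D_A/d\sigma=\alpha_\sigma(\lambda_\sigma-\lambda_q)>0$ along the curve, so the axis ratios differ.

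All black holes with the given data are thus joined by (15) to the same edge-on point. By uniqueness of solutions, they lie on one arc. ∎

Theorem 3 proves that the contour intersections of AG are unique, both for Kerr and for Kerr–Newman at any fixed inclination. It also shows that their Kerr estimate and their edge-on Kerr–Newman estimate are the two ends of one arc. Table 1 lists the resulting ranges.

**Table 1.** Ranges allowed by the central values adopted by AG. The end points are taken from their Tables 1 and 2. Their value $\mathcal D_A=1.05$ is illustrative and has not been measured.

| Source | $d_{sh}$ ($\mu$as) | $a/M$ | $g/M$ | $\theta_0$ |
|---|---|---|---|---|
| M87\* | 37.8 | 0.74–0.91 | 0–0.37 | $46^\circ$–$90^\circ$ |
| Sgr A\* | 48.7 | 0.73–0.93 | 0–0.40 | $44^\circ$–$90^\circ$ |

Every value in each range is attained, and none outside it. Without an independent inclination, the charges $0.37M$ and $0.40M$ are therefore sharp upper limits. Moreover, no electric charge reconciles the adopted values for M87\* with an inclination of $17^\circ$.

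### 3.4 Measurement uncertainties

Write $\mathbf p=(M,a,g^2,\cos^2\theta_0)$, which is smoothly equivalent to $(M,s,c,q)$. Let $\mathbf O$ denote the four observables (9).

**Theorem 4.** *For every compact $\mathcal K\subset\mathcal P$ there is a constant $K$ such that*

$$|\mathbf p-\tilde{\mathbf p}|\le K\,|\mathbf O-\tilde{\mathbf O}|^{1/3}\quad\text{on }\mathcal K .$$

*The exponent cannot be improved near any edge-on Kerr black hole. It can be replaced by $1$ if $\mathcal K$ avoids $\theta_0=\pi/2$. At fixed $M$ it can always be replaced by $1$, using only the three observables of Theorem 2.*

*Proof.* We use the standard fact that a smooth map which is injective on a compact set, and has invertible differential there, has a Lipschitz inverse on the image of that set.

*Unknown mass.* Consider the open set of cubics $C$ that are positive on $t\ge0$ and have leading coefficient greater than $1$. For each of them, (5) with $N^2=C/t$ defines a curve of the form (3), whose observables depend smoothly on $C$.

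Suppose that $\delta C$ leaves the observables stationary, and choose $\delta T_0$ so that $\delta x_*=0$. By (5),

$$\delta F=\frac{t\,\delta C-(tC'-C)\,\delta T_0}{t^2}.$$

The numerator has degree at most four in $t$. It vanishes at the two ends and doubly at the top. The condition $\int\delta F\,dm=0$ forces a fifth zero, counted with multiplicity, so the numerator vanishes identically. Setting $t=0$ gives $\delta T_0=0$, and then $\delta C=0$.

Together with Theorem 1, this shows that $C$ is a Lipschitz function of $\mathbf O$ on $\mathcal K$. The roots of a cubic are locally Hölder continuous in its coefficients, with exponent $1/3$ (Ostrowski 1940). They are smooth where they are simple, which by (6) is exactly where $c>0$. Equation (6) now gives the two bounds for unknown mass.

*Sharpness.* An edge-on Kerr black hole has $t_1=t_2=t_3=2a$. Keep $\omega$ fixed and, for small $\epsilon>0$, add to $(1/t_1,1/t_2,1/t_3)$ either

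$$\epsilon(\sqrt3,0,-\sqrt3)\qquad\text{or}\qquad\epsilon(1,1,-2).$$

By (6), the first choice is a Kerr black hole with $\cos\theta_0$ of order $\epsilon$. The second is an edge-on black hole with $g^2$ of exact order $\epsilon$. The two triples have the same first and second elementary symmetric functions, and the third differs by $2\epsilon^3$. The cubics, and hence the observables, differ by $O(\epsilon^3)$.

*Known mass.* Set $M=1$. By (11), (13) and $\partial_eF=2n$, variations of $q$, $c$, $s$ and $e$ contribute nonzero multiples of $1$, $u$, $p$ and $(1-u)p$ to $\delta F/\mu^2$. With primes now denoting $d/du$,

$$\frac{p''}{(up)''}=\frac{3(1-u)}{u+cu^4},$$

and this ratio has negative derivative on $(0,1)$. By Rolle's theorem, a nontrivial combination of the four functions has at most three zeros. A variation that fixes $b$, $L_\pm$ and $x_*$ has four, so it is trivial. The differential is therefore invertible, and Theorem 2 supplies injectivity. ∎

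## 4 Conclusion

We have established the following for rotating subextremal Kerr–Newman black holes seen off the axis.

1. The observables $d_{sh}$, $\mathcal D_A$, $R_s$ and $\delta_s$ determine the mass-to-distance ratio, spin, charge and inclination. This removes both the two-parameter limit and the mass prior of AG.
2. If the mass-to-distance ratio is known, $\mathcal D_A$, $R_s$ and $\delta_s$ determine the other three parameters. In both cases the number of observables is minimal.
3. At known mass, $d_{sh}$ and $\mathcal D_A$ leave exactly one monotone arc of solutions. An edge-on fit gives the largest charge and the smallest spin compatible with the data.
4. The four-parameter inversion is Lipschitz away from edge-on viewing, and its sharp uniform Hölder exponent is $1/3$. A known mass restores Lipschitz stability.

The proofs use the Kerr–Newman form of $\Delta$, so they do not cover the three regular metrics also studied by AG. They concern the ideal shadow boundary, which photon rings of finite order only approximate (Gralla & Lupsasca 2020; Paugnat et al. 2022). We have not evaluated the constant in Theorem 4, which cannot remain bounded as the shadow becomes circular. The results show what exact measurements would determine, and do not imply that present EHT data can separate all four parameters.

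## Data availability

No data were generated. The numbers in Table 1 are those published by AG.
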